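# Global solutions of mKdV and KdV with unbounded oscillating data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the defocusing mKdV equation globally in time for all smooth data with $r_0=o(|x|^{1/2})$ and $r_0^{(j)}=O(|x|^{1/2+j\delta})$ for some $\delta<1/2$. The derivatives may grow, and no asymptotic behaviour is prescribed. The same holds for KdV with data of size $o(|x|)$ and arbitrary sign. At the critical growth rate we obtain local solutions with a lifespan of optimal order. Both the growth condition and the condition $\delta<1/2$ are sharp. We also prove uniqueness and invariance of the unitary type of the Schrödinger operator for all $C^3$ solutions of KdV of at most linear growth.

## 1. Introduction

We study real solutions on the line of
$$r_t-6r^2r_x+r_{xxx}=0\quad(\text{mKdV}),\qquad q_t-6qq_x+q_{xxx}=0\quad(\text{KdV}).$$
The Miura map $r\mapsto r_x+r^2$ takes solutions of mKdV to solutions of KdV.

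Put $\langle x\rangle=(1+x^2)^{1/2}$. Let $S^\beta_\delta$ be the space of real $f\in C^\infty(\mathbb R)$ such that
$$|f^{(j)}(x)|\le C_j\langle x\rangle^{\beta+j\delta}\qquad\text{for all }j\ge0 .$$

### Known results

Kappeler, Perry, Shubin and Topalov [KPST] proved global existence and uniqueness for mKdV in $S^\beta_{-1}$ for $\beta<1/2$. They also treated the subclass with asymptotic expansions, and the class $r^{(j)}=o(|x|^{1/2-j})$. Their proof rests on the KdV theory of Menikoff [Me] and Bondareva–Shubin [BS2] for $q^{(j)}=o(|x|^{1-j})$. In all these results each derivative must gain a full power of $x$.

Kotani [Ko] constructed a KdV flow from Weyl functions, and Zhang [Z] showed that it applies to all data in $W^{5,\infty}$. Kong, Kotani and Zhang [KKZ] extended it to data that are **bounded above** and satisfy
$$q_0\ge-C\langle x\rangle^\alpha,\qquad |q_0^{(j)}|\le C(1+\sup q_0-q_0)^{1+ja},$$
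with $\alpha<1$, $a<1/2$ and sufficiently many $j$. They point to $o(|x|)$ as the expected critical growth, and to the removal of derivative decay as a goal. Their condition admits no unbounded mKdV data, because an upper bound on $r_0'+r_0^2$ forces $r_0$ to be bounded; see (6.3).

Uniqueness for KdV is known for bounded solutions (Chapouto–Killip–Vişan [CKV]), and for solutions that are $o(|x|)$ and have all $x$-derivatives of positive order bounded [BS1].

Other regimes have also been studied. These include certain polynomial data [KPV] and step-like data [R2] forward in time, white noise [KMV], almost periodic mKdV data [LL], and local solutions of focusing mKdV with power-type expansions [G].

### New results

Call a KdV solution on a time interval $I\ni0$ *admissible* if $q\in C^3(I\times\mathbb R)$ and $|q|\le C\langle x\rangle$ on each compact subinterval of $I$. Call an mKdV solution *admissible* if $r\in C^4(I\times\mathbb R)$ and $r_x+r^2$ is admissible.

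To state the results for both equations at once, write $u=r$, $d=1$ for mKdV, and $u=q$, $d=2$ for KdV.

**Theorem 1 (existence).** *There is an absolute constant $c_*>0$ with the following property. Let $\delta<1/2$ and $u_0\in S^{d/2}_\delta$, and put*
$$\ell=\limsup_{|x|\to\infty}\frac{|u_0(x)|^{2/d}}{|x|}.$$

*(a) There is a smooth admissible solution with data $u_0$ for $|t|<c_*/\ell$. If $\ell=0$, it exists for all $t\in\mathbb R$. Locally uniformly in $t$, it satisfies $\partial_x^ju=O(|x|^{(d+j)/2})$ as $|x|\to\infty$, with $o$ in place of $O$ if $\ell=0$.*

*(b) If $u_0\in S^{d\beta}_\delta$ with $0\le\delta<\beta<1/2$, then for all $t,x,j$,*
$$|\partial_x^ju(t,x)|\le C_j\big(\langle x\rangle^\beta+\langle t\rangle^{\beta/(1-2\beta)}\big)^{d+j}.$$
*In particular, the space $\bigcup_{\beta,\delta<1/2}S^{d\beta}_\delta$ is invariant.*

*(c) If $u_0$ is bounded with all its derivatives, then $\|\partial_x^ju(t)\|_\infty\le C_{j,\varepsilon}\langle t\rangle^\varepsilon$ for every $j$ and every $\varepsilon>0$.*

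**Theorem 2 (uniqueness and spectrum).** *For either equation, two admissible solutions on $I$ with the same initial data coincide. If $q$ is an admissible KdV solution, then the operators $-\partial_x^2+q(t,\cdot)$, $t\in I$, are unitarily equivalent.*

**Theorem 3 (sharpness).**

*(a) If $q$ is an admissible KdV solution on $[0,t_1]$ and $\ell_+=\liminf_{x\to+\infty}q(0,x)/x>0$, then $t_1\le 1/(6\ell_+)$. The same holds for mKdV data as in Theorem 1, with $\ell_+=\liminf_{x\to+\infty}r_0^2/x$.*

*(b) For either equation and every $p>0$, there is $u_0\in S^{-p}_{1/2}$ that has no smooth admissible solution on $[0,1]$.*

Thus the derivative exponent $\delta=-1$ of [KPST] is replaced by the optimal range $\delta<1/2$. For example, Theorem 1 gives global solutions for
$$r_0=\langle x\rangle^{1/10}+\sin x,\qquad r_0=\frac{\langle x\rangle^{1/2}\sin(\langle x\rangle^{1.49})}{\log(2+x^2)},\qquad q_0=\frac{x\sin x}{\log(2+x^2)}.$$
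None of these lies in the explicit classes above. For data as in Theorem 1 with $r_0^2\sim\ell|x|$, $\ell>0$, the forward lifespan lies between $c_*/\ell$ and $1/(6\ell)$.

Theorem 2 shows that our solutions agree with those of [KPST] on their classes. It also proves the unitary equivalence left open in [KPST, Remark 1.7], and needs no bounds on derivatives of $q$.

We work with smooth data. We do not improve the finite regularity thresholds of [Z, KKZ], and we do not treat the higher flows considered there.

### Method

The main step is a pointwise a priori bound for Schwartz solutions (Proposition 8). The spectral measure at a fixed point evolves by an entire transfer matrix. Positivity of that measure improves an exponential bound on this matrix to a polynomial one. It follows that the solution stays almost reflectionless at high energy. A trace formula then bounds it by absolute constants, which closes a continuity argument.

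Several ingredients have precedents.

- The evolution of Weyl functions for bounded solutions appears in [R1, LY].
- Approximating Weyl functions by analytic functions on a contour close to the spectrum is central to [Ko, Z, KKZ].
- Universal bounds for exactly reflectionless potentials go back to Marchenko and Lundina; see [Ma]. Our trace formula is a relative of that in [DT].
- The uniqueness proof is in the spirit of Bennewitz's proof of the local Borg–Marchenko theorem [Be].
- Theorem 3(b) uses the dispersive focusing mechanism of Bona and Saut [BSa].
- The passage from KdV to mKdV follows [KPST].

## 2. Weyl matrices

Matrix norms are Hilbert–Schmidt norms. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

### Standard facts

Both equations are globally well posed in the Schwartz space and in $H^s(\mathbb R)$ for integers $s\ge2$. The $H^s$ norm of the solution is bounded in terms of that of the data [BSm, Ka].

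We also use classical Weyl theory [BeS, Te]. Let $q$ be real and continuous, with $|q|\le C\langle x\rangle$. Then
$$-\psi''+q\psi=\lambda\psi \tag{2.1}$$
is in the limit point case at both ends. For $\lambda=E+iy$ with $y>0$, there are solutions $\psi_\pm$, unique up to scalars, that are square integrable near $\pm\infty$.

For any solution of (2.1), the function $W=\operatorname{Im}(\bar\psi\psi')$ satisfies $W'=-y|\psi|^2$. For $\psi_\pm$ it tends to $0$ at $\pm\infty$. Hence
$$\psi\in\mathbb C\psi_\pm\iff \pm W\ge0\ \text{ on }\mathbb R. \tag{2.2}$$

At a base point, which is $x=0$ unless stated otherwise, put $a=\psi_+'/\psi_+$, $b=\psi_-'/\psi_-$ and $Y_\pm=(\psi_\pm,\psi_\pm')^\top$. Then $\operatorname{Im}a>0>\operatorname{Im}b$. The Weyl matrix is
$$M=\frac1{b-a}\begin{pmatrix}1&\frac{a+b}2\\ \frac{a+b}2&ab\end{pmatrix}=\frac{Y_+Y_-^\top+Y_-Y_+^\top}{2\det(Y_+,Y_-)}. \tag{2.3}$$
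It is a matrix Herglotz function. Its representing measure $\rho$ is the weak limit of $\pi^{-1}\operatorname{Im}M(E+iy)\,dE$ as $y\downarrow0$. The operator $-\partial_x^2+q$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(d\rho)$.

If $q$ is Schwartz, then $\psi_\pm$ are the Jost solutions, and $a,b,M$ extend continuously to $(0,\infty)$. In that case $a$ and $b$ have complete asymptotic expansions in $1/k$, where $k=\sqrt\lambda$, uniformly in $\operatorname{Im}\lambda\ge0$. These are the formal solutions of $\alpha'+\alpha^2=q-k^2$ with leading terms $ik$ and $-ik$.

### Three lemmas

**Lemma 4.** *If $|q|\le B$ on $[-1,1]$, then $\|M(i)\|\le C_B$. Consequently*
$$\|M(\lambda)\|\le C_B\frac{1+|\lambda|^2}{\operatorname{Im}\lambda},\qquad \operatorname{tr}\rho([-R,R])\le C_BR^2\quad(R\ge1).$$
*If $E\ge1$ and $|q|\le E$ on $[-1,1]$, then $\rho_{11}([-2E,2E])\le CE^{1/2}$.*

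*Proof.* Take $\lambda=i$ and $\psi_+(0)=1$. By (2.1), the $H^2(0,1)$ norm of $\psi_+$ is controlled by its $L^2(0,1)$ norm. Hence
$$\operatorname{Im}a\ge\int_0^1|\psi_+|^2\ge c_B(1+|a|^2).$$
So $|a|\le1/c_B$ and $\operatorname{Im}a\ge c_B$. The same holds for $-b$, and this bounds $M(i)$. The next two bounds follow from the Herglotz representation. For the last claim, rescaling $x$ by $\sqrt E$ gives $|M_{11}(iE)|\le CE^{-1/2}$, while $\rho_{11}([-2E,2E])\le5E\operatorname{Im}M_{11}(iE)$. ∎

**Lemma 5.** *Let $v\in C^2([0,\infty))$ have bounded support, with $v(0)=1$. Put $f=-v''+(q-\lambda)v$ and $\nu=\|f\|_2/\sqrt{\operatorname{Im}\lambda}$. Then*
$$|a-v'(0)|\le\nu^2+\nu|v'(0)|^{1/2}.$$

*Proof.* Normalize $\psi_+(0)=1$. Integration by parts gives $\int_0^\infty f\psi_+=v'(0)-a$. Also $\int_0^\infty|\psi_+|^2=\operatorname{Im}a/\operatorname{Im}\lambda$. Therefore
$$|a-v'(0)|^2\le\nu^2\big(|v'(0)|+|a-v'(0)|\big),$$
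which implies the claim. ∎

As a first application, let $q\in C^2$ and let $\lambda=k^2\to\infty$ along a ray in the open upper half-plane. Take
$$\alpha=ik+\frac{q}{2ik}-\frac{q'}{(2ik)^2},\qquad v=\chi\exp\int_0^x\alpha.$$
On $[0,1]$ we have $\alpha'+\alpha^2=q-\lambda+O(|k|^{-2})$ and $|\exp\int_0^x\alpha|\le Ce^{-c|k|x}$. Thus $\nu=O(|k|^{-7/2})$, and we recover the classical expansion
$$a=ik+\frac{q(0)}{2ik}-\frac{q'(0)}{(2ik)^2}+O(|k|^{-3}). \tag{2.4}$$
It is uniform for $q$ bounded in $C^2([-1,1])$. By reflection, it holds for $b$ with $k$ replaced by $-k$.

KdV is the compatibility condition for (2.1) and Lax's equation
$$\psi_t=(4\lambda+2q)\psi_x-q_x\psi. \tag{2.5}$$
So, for a $C^3$ solution $q$, every solution of (2.1) at one time extends uniquely to a joint solution of (2.1) and (2.5). The vector $Y=(\psi,\psi_x)^\top$ satisfies
$$Y_t=VY,\qquad V=\begin{pmatrix}-q_x&4\lambda+2q\\(4\lambda+2q)(q-\lambda)-q_{xx}&q_x\end{pmatrix}. \tag{2.6}$$
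Let $T=T(t,\lambda)$ be the fundamental matrix of (2.6) at $x=0$, with $T(0,\lambda)=\mathbb 1$. It is entire in $\lambda$ of order at most $2$, is real for real $\lambda$, and has determinant $1$.

We write $M_t$ and $\rho_t$ for the Weyl matrix and the measure of $q(t,\cdot)$.

**Lemma 6.** *If $q$ is admissible, then (2.5) maps each Weyl solution to the corresponding Weyl solution at any other time. Moreover*
$$M_t=TM_0T^\top,\qquad d\rho_t=T\,d\rho_0\,T^\top. \tag{2.7}$$

*Proof.* For a joint solution with $\lambda=E+iy$, $y>0$, equation (2.6) gives
$$\partial_tW=-y\big(4|\psi_x|^2+(8E-2q)|\psi|^2\big).$$
Hence
$$\partial_tW+(2q-8E)\,\partial_xW=-4y|\psi_x|^2\le0 .$$
The flow of $\dot x=2q-8E$ exists throughout $I$, because $q$ grows at most linearly. So for $s<t$, the inequality $W(t,\cdot)\ge0$ implies $W(s,\cdot)\ge0$, and $W(s,\cdot)\le0$ implies $W(t,\cdot)\le0$.

By (2.2), the backward evolution preserves $\mathbb C\psi_+$ and the forward evolution preserves $\mathbb C\psi_-$. These spaces are one-dimensional and the evolution is invertible, so both are preserved in both directions. The first identity now follows from (2.3).

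The second follows by Stieltjes inversion. Replacing $T(E+iy)$ by $T(E)$ costs $O(y\|M_0(E+iy)\|)$, which is locally bounded and tends to $0$ for almost every $E$. ∎

The identities (2.7) also hold for a change of base point, with the spatial transfer matrix in place of $T$.

## 3. Proof of Theorem 2

By (2.7), the map $f\mapsto T^\top f$ is unitary from $L^2(d\rho_t)$ onto $L^2(d\rho_0)$. It commutes with multiplication by $\lambda$. This proves the unitary equivalence.

Now let $q_1,q_2$ be admissible KdV solutions with the same data, and fix $t$. Put
$$\Phi_j(s)=\begin{pmatrix}1&1\\a_j(s)&b_j(s)\end{pmatrix},$$
so that $\Phi_1(0)=\Phi_2(0)$. Lemma 6 and (2.5) give $T_j\Phi_j(0)=\Phi_j(t)\operatorname{diag}(\phi_j^+,\phi_j^-)$, where
$$\phi_j^+=\exp\int_0^t\big((4k^2+2q_j)a_j-\partial_xq_j\big)\big|_{x=0}\,ds,$$
and $\phi_j^-$ is defined with $b_j$ in place of $a_j$.

By (2.4), on each ray in the upper half-plane the integrands equal $\pm4ik^3+O(1/k)$. Therefore $\phi_1^\pm/\phi_2^\pm=1+O(1/k)$. Also
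$$\operatorname{diag}(1,k)^{-1}\Phi_j(t)=\begin{pmatrix}1&1\\i&-i\end{pmatrix}+O(k^{-2}).$$
So the entire matrix $G=T_1T_2^{-1}$ satisfies
$$\operatorname{diag}(1,k)^{-1}\,G\,\operatorname{diag}(1,k)=\mathbb 1+O(1/k). \tag{3.1}$$

Since $G$ is real on the real axis, it is bounded on every nonreal ray. Its order is at most $2$. The Phragmén–Lindelöf theorem, in sectors of opening less than $\pi/2$, shows that $G$ is bounded and hence constant.

By (3.1), $G=\begin{pmatrix}1&0\\c&1\end{pmatrix}$, so $a_1(t)=a_2(t)+c$. Now (2.4) gives $c=0$ and then $q_1(t,0)=q_2(t,0)$. The base point was arbitrary, so $q_1=q_2$.

Finally, two admissible mKdV solutions with the same data have the same Miura image $q$. At each fixed $x$, both solve the ordinary differential equation
$$r_t=(2qr-q_x)_x=2q_xr+2q(q-r^2)-q_{xx}.$$
So they coincide. ∎

## 4. A trace formula

Let $q$ be Schwartz. Put $v=2-q$ and $z=\sqrt{2-\lambda}$, with $\operatorname{Re}z>0$ when $\operatorname{Im}\lambda>0$. The Riccati equation becomes $\alpha'+\alpha^2=z^2-v$. Its two formal solutions are exchanged by $z\mapsto-z$. Hence, uniformly in $\operatorname{Im}\lambda\ge0$,
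$$M\sim\sum_{m\ge-1}H_mz^{-2m-1},$$
where the entries of the symmetric matrices $H_m$ are universal real differential polynomials in $v$.

Regard $g=M_{11}$ as a function of the base point. The Riccati equation gives
$$M_{12}=\tfrac12g',\qquad M_{22}=\tfrac12g''-(z^2-v)g,\qquad g'''=4(z^2-v)g'-2v'g .$$
So the coefficients $g_m=H_m^{11}$ satisfy $4g_{m+1}'=g_m'''+4vg_m'+2v'g_m$. The first ones are
$$g_0=\frac12,\qquad g_1=\frac v4,\qquad g_2=\frac{v''+3v^2}{16},\qquad H_1^{22}=\frac{v''+v^2}{16}.$$
In particular,
$$H_2^{11}-H_1^{22}=2\,(H_1^{11})^2. \tag{4.1}$$
By induction, for $m\ge1$,
$$H_m^{11}=4^{-m}v^{(2m-2)}+\cdots,\qquad 2H_m^{12}=4^{-m}v^{(2m-1)}+\cdots, \tag{4.2}$$
where the dots are polynomials in derivatives of $v$ of lower order.

**Lemma 7.** *For $m\ge1$,*
$$H_m=\int_{(-\infty,2)}(2-\lambda)^{m-1/2}\,d\rho+\frac{(-1)^m}\pi\int_2^\infty(\lambda-2)^{m-1/2}\operatorname{Re}M(\lambda)\,d\lambda .$$

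*Proof.* For $\lambda>2$ we have $z=-i\sqrt{\lambda-2}$. So every term of the expansion of $M$ is imaginary there, and $\operatorname{Re}M$ decays rapidly.

At infinity, $z^{2m-1}M$ equals a real polynomial in $\lambda$, plus $H_m/(2-\lambda)$, plus $O(|\lambda|^{-2})$. Integrate it around a large upper half-disc and take imaginary parts. The arc contributes $-\pi H_m+o(1)$. By Stieltjes inversion, the contribution of the diameter tends to $\pi$ times the right side of the formula. ∎

## 5. The a priori estimate

Fix $\sigma>0$ and a sequence $A=(A_j)_{j\ge1}$. We say that $q_0$ satisfies $\mathrm H(\tau)$ if, for all $E\ge1$ and $|x|\le\tau E$,
$$|q_0(x)|\le E/4,\qquad |q_0^{(j)}(x)|\le A_jE^{1+j/2}(\tau E^{3/2})^{-\sigma j}\quad(j\ge1).$$
The motivation is that waves of energy $E$ travel at speed $O(E)$. The hypothesis says that $q_0$ is small and slowly varying, relative to such waves, on the region that they cross in time of order $\tau$.

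**Proposition 8.** *There are constants $D_j\ge1$ depending only on $j$, and $c(B)>0$ depending only on $B\ge1$, with the following property. For each $J$ there is $\tau_*=\tau_*(B,J,\sigma,A)$ such that the following holds for $\tau\ge\tau_*$.*

*Let $q$ be a Schwartz solution of KdV whose data $q_0$ satisfy $\mathrm H(\tau)$. Let $|t|\le c(B)\tau$, and assume that*
$$|\partial_x^jq(s,x)|\le B\qquad(j\le2,\ |x|\le1,\ s\text{ between }0\text{ and }t).$$
*Then $|\partial_x^jq(t,0)|\le D_j$ for $0\le j\le J$.*

It is essential that $D_j$ does not depend on $B$, and that $c(B)$ does not depend on $J,\sigma,A$.

*Proof.* Fix an integer $m$ with $1\le m\le J+2$, and put $n=20m$ and $\theta=10^{-5}$. Unlabelled constants $C,c$ may depend on $B,J,\sigma,A$, but not on $\tau,E,t,q$. We always take $\tau$ large in terms of $B,J,\sigma,A$.

For $E\ge1$ put
$$\omega=\omega(E)=\tau\sqrt E,\qquad \eta(E)=\frac{24n\log\omega}{\omega},\qquad \Gamma=\{E+i\eta(E):E\ge1\}.$$
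Then $E\le\tau E\le\omega^2$ and $\eta\le1/4$, and the curve $\Gamma$ has bounded slope. Lemma 4 applies to both $M_0$ and $M_t$.

### Step 1. An exponential bound on $T$

For $|\lambda|\le2E$, the conjugate of $V$ by $\operatorname{diag}(1,\sqrt E)$ has norm at most $C_BE^{3/2}$, where $C_B$ depends only on $B$. Therefore $\|T\|\le\sqrt{2E}\exp(C_B|t|E^{3/2})$. Set $c(B)=\theta/(2C_B)$. Then
$$\|T(\lambda)\|\le\exp(\theta\tau E^{3/2})\qquad(|\lambda|\le2E,\ E\ge1). \tag{5.1}$$

### Step 2. An analytic approximation of $M_0$

We construct a symmetric matrix $\widetilde M$, analytic near $\{E+iy:E\ge1,\ 0\le y\le\frac14\}$, such that
$$\|\widetilde M(E+iy)\|\le CE^{1/2},\qquad \operatorname{Re}\widetilde M(E)=0,\qquad \operatorname{Im}\widetilde M(E)\ge cE^{-1/2}\,\mathbb 1, \tag{5.2}$$
$$\|M_0-\widetilde M\|\le\omega^{-n}\quad\text{on }\Gamma. \tag{5.3}$$

Let $L=\tau E$ and $h=\omega^{-\sigma}$. For $|x|\le L$ and $|\lambda-E|\le E/2$, we have $\operatorname{Re}(\lambda-q_0)\ge E/4$. Put $p=\sqrt{\lambda-q_0}$ and define the WKB terms
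$$\alpha_0=ip,\qquad \alpha_{j+1}=-\frac1{2\alpha_0}\Big(\alpha_j'+\sum_{l=1}^j\alpha_l\alpha_{j+1-l}\Big).$$
These formulas do not involve $E$. By $\mathrm H(\tau)$ and induction,
$$|\partial_x^l\alpha_j|\le C_{j,l}E^{(1+l)/2}h^{j+l}.$$

Choose $N$ with $\sigma(N+1)\ge3n+3$, and put
$$\alpha^+=\sum_{j=0}^N\alpha_j=Q+iP,\qquad \alpha^-=\sum_{j=0}^N(-1)^{j+1}\alpha_j=Q-iP .$$
Here $\alpha^-$ is obtained from $\alpha^+$ by replacing $p$ with $-p$. The functions $P,Q$ are analytic in $\lambda$ and real for real $\lambda$. They satisfy $P-p=O(E^{1/2}h^2)$ and $Q=O(E^{1/2}h)$. Moreover
$$e^\pm:=(\alpha^\pm)'+(\alpha^\pm)^2-q_0+\lambda=O(E\omega^{-3n-3}).$$

Define $\widetilde M$ by (2.3), with $\alpha^+(0),\alpha^-(0)$ in place of $a,b$:
$$\widetilde M=\frac i{2P}\begin{pmatrix}1&Q\\Q&P^2+Q^2\end{pmatrix}\bigg|_{x=0}.$$
Its norm is $O(E^{1/2})$. For real $\lambda$ it is $i$ times a positive matrix of determinant $1/4$. This proves (5.2).

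Now take $\lambda=E+iy$ with $y=\eta(E)$. Then
$$\operatorname{Im}p=\frac{y}{2\operatorname{Re}p}\ge\frac y{3\sqrt E}.$$
Since $P-p$ is real at $\lambda=E$, Cauchy's estimate gives $|\operatorname{Im}(P-p)|\le Cyh^2E^{-1/2}$. Hence $\operatorname{Im}P\ge y/(4\sqrt E)$.

Subtracting the equations for $\alpha^+$ and $\alpha^-$ gives
$$Q=-\frac{P'}{2P}+\frac{e^+-e^-}{4iP}.$$
The integral of the last term over any subinterval of $[0,L]$ is $O(1)$, and $|P|\asymp\sqrt E$. Therefore $\phi=\exp\int_0^x\alpha^+$ satisfies
$$|\phi(x)|\le Ce^{-yx/(4\sqrt E)}\qquad(0\le x\le L).$$
In particular, $|\phi|\le Ce^{-y\omega/8}=C\omega^{-3n}$ on $[L/2,L]$.

Apply Lemma 5 to $\chi(x/L)\phi(x)$. We have
$$\|f\|_2\le CL^{1/2}E\omega^{-3n-3}+CL^{-1/2}E^{1/2}\omega^{-3n}\le C\omega^{-3n}.$$
Thus $\nu\le C\omega^{1/2-3n}$ and $|a-\alpha^+(0)|\le C\omega^{1-3n}$. By reflection, the same bound holds for $b-\alpha^-(0)$. The derivatives of (2.3) in $(a,b)$ are bounded where $|a|,|b|,|a-b|\asymp\sqrt E$. This proves (5.3).

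### Step 3. A polynomial bound on $T$

We claim that
$$\|T(E+iy)\|^2\le CE^{5/2}\omega^{1+n/100}\qquad(E\ge2,\ 0\le y\le\eta(E)). \tag{5.4}$$
Fix $E\ge2$, write $\omega=\omega(E)$, and put
$$\mu=\theta\omega E,\qquad w=\frac{\lambda-E}E,\qquad F(\lambda)=e^{-16\mu w^2}T(\lambda).$$
Let $\Delta=[E/2,3E/2]$ and $\Sigma=\max_\Delta\|F\|$. Since $\det T=1$, we have $\Sigma\ge\|T(E)\|\ge1$.

Consider the rectangle $|\operatorname{Re}w|\le\frac12$, $|\operatorname{Im}w|\le\frac14$. By (5.1), $\|T\|\le e^\mu$ there. So $\|F\|\le e^{-2\mu}$ on its vertical sides and $\|F\|\le e^{2\mu}$ on its horizontal sides. Apply the maximum principle to $Fe^{\pm8i\mu w}$ in the upper and lower halves. Throughout the rectangle we get
$$\|F(\lambda)\|\le\Sigma\, e^{8\theta\omega|\operatorname{Im}\lambda|}. \tag{5.5}$$

On $\Delta$ we have $\|F\|\le e^{\mu(1-16w^2)}$, so $\Sigma$ is attained at a point with $|w|\le\frac14$. By (5.5) and Cauchy's estimate, $\|F'\|\le C\omega\Sigma$ for real $w$ with $|w|\le\frac13$. Hence $\|F\|\ge\Sigma/2$ on an interval of length $c/\omega$ in that range. By (5.2),
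$$\int_\Delta(1-4w^2)\operatorname{tr}\big(F\,\operatorname{Im}\widetilde M\,F^\top\big)\,d\lambda\ge c\,\Sigma^2E^{-1/2}\omega^{-1}. \tag{5.6}$$
On the other hand, positivity, (2.7) and Lemma 4 give
$$\int_\Delta(1-4w^2)\operatorname{tr}\big(F\,\operatorname{Im}M_0\,F^\top\big)\,d\lambda\le\pi\operatorname{tr}\rho_t(\Delta)\le CE^2. \tag{5.7}$$

The difference of these two integrals is the imaginary part of
$$\int_\Delta(1-4w^2)\operatorname{tr}\big(F(M_0-\widetilde M)F^\top\big)\,d\lambda .$$
The integrand is analytic above $\Delta$ and continuous down to it. Deform $\Delta$ into the arc of $\Gamma$ above it and two vertical segments.

- On the arc, $\omega'=\omega(\operatorname{Re}\lambda)$ lies in $[\omega/2,2\omega]$. By (5.5), $\|F\|^2\le\Sigma^2(\omega')^{768\theta n}\le\Sigma^2(\omega')^{n/100}$. By (5.3), the arc contributes at most $CE\Sigma^2\omega^{-n/2}$.
- On the segments, at height $y$, we have $|1-4w^2|\le Cy/E$, $\|M_0-\widetilde M\|\le CE^2/y$ and $\|F\|^2\le e^{-4\mu}$. They contribute at most $CEe^{-4\mu}\le C$.

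Combining these bounds with (5.6) and (5.7),
$$\Sigma^2\le CE^{5/2}\omega+CE^{3/2}\omega^{1-n/2}\,\Sigma^2 .$$
Since $n\ge20$ and $E^{3/2}\le\omega^3$, the last term can be absorbed. So $\Sigma^2\le CE^{5/2}\omega$. Finally, $\|T(E+iy)\|\le\|F(E+iy)\|$, and (5.5) gives (5.4).

### Step 4. High energies contribute little

We claim that
$$\Big\|\int_2^\infty(\lambda-2)^{m-1/2}\operatorname{Re}M_t\,d\lambda\Big\|\le\frac12. \tag{5.8}$$
Put
$$Z=T(M_0-\widetilde M)T^\top=M_t-T\widetilde MT^\top.$$
By (5.2), $\operatorname{Re}Z=\operatorname{Re}M_t$ on $[2,\infty)$. Since $\operatorname{Re}M_t$ decays rapidly, the integral in (5.8) is the limit as $R\to\infty$ of
$$\operatorname{Re}\int_2^R(1-\lambda/R)^n(\lambda-2)^{m-1/2}Z(\lambda)\,d\lambda .$$
Deform $[2,R]$ into an arc of $\Gamma$ and two vertical segments. On this contour $|1-\lambda/R|\le1$.

- On $\Gamma$, by (5.3) and (5.4), the integrand is at most $CE^{m+2}\omega^{1-0.99n}\le C\tau^{-1}E^{-2}$. The arc contributes $O(\tau^{-1})$.
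- On the segment above $2$, Lemma 4, (5.2) and (5.4) give $\|Z(2+iy)\|\le C/y+C\tau^{1+m/5}$. The contribution is at most
$$C\eta(2)^{m-1/2}+C\tau^{1+m/5}\eta(2)^{m+1/2}.$$
This tends to $0$ as $\tau\to\infty$, because $\eta(2)\le C\tau^{-1}\log\tau$ and $1+m/5<m+1/2$.
- On the segment above $R$, the same bounds give $\|Z\|\le CR^2/y+CR^3\omega(R)^{1+m/5}$. The scalar factors are at most $C(y/R)^nR^m$. For fixed $\tau$, the contribution tends to $0$ as $R\to\infty$.

This proves (5.8) for large $\tau$.

### Step 5. Negative energies contribute little

Let $E\ge2$, $\lambda\in[-2E,-E]$, $\kappa=\sqrt E/2$ and $X=\tau E/2$. On $[-X,X]$ we have $q_0-\lambda\ge\kappa^2$.

Let $\psi$ be a real solution of (2.1) with potential $q_0$. On the side of $0$ where $x\psi(0)\psi'(0)\ge0$, comparison gives
$$|\psi(x)|\ge|\psi(0)|\cosh\kappa x+|\psi'(0)|\,\kappa^{-1}\sinh\kappa|x|\qquad(|x|\le X).$$
Let $\varphi_\pm(\lambda)$ be the first row of the spatial transfer matrix from $0$ to $\pm X$. The inequality implies
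$$\varphi_+^\top\varphi_++\varphi_-^\top\varphi_-\ge cE^{-1}e^{\tau E^{3/2}/2}\,\mathbb 1 .$$

The measure $\varphi_\pm\,d\rho_0\,\varphi_\pm^\top$ is the $(1,1)$ entry of the spectral measure at the base point $\pm X$. By the last part of Lemma 4, it gives mass at most $CE^{1/2}$ to $[-2E,-E]$. Hence
$$\operatorname{tr}\rho_0([-2E,-E])\le CE^{3/2}e^{-\tau E^{3/2}/2}.$$
By (2.7) and (5.1), $\operatorname{tr}\rho_t([-2E,-E])\le CE^{3/2}e^{-\tau E^{3/2}/4}$. Summing over dyadic $E$, we obtain for large $\tau$
$$\int_{(-\infty,-2]}(2-\lambda)^{m-1/2}\operatorname{tr}d\rho_t\le\frac12. \tag{5.9}$$

### Step 6. Absolute bounds

Take $\tau$ so large that (5.8) and (5.9) hold for every $m$ with $1\le m\le J+2$. Let $H_m$ be the matrices of Section 4 for $q(t,\cdot)$ at $x=0$, and put
$$\Pi_m=\int_{(-2,2)}(2-\lambda)^{m-1/2}\,d\rho_t .$$
Lemma 7 gives $\|H_m-\Pi_m\|\le1$. Clearly $0\le\Pi_{m+1}\le4\Pi_m$. By (4.1),
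$$2(H_1^{11})^2=H_2^{11}-H_1^{22}\le\Pi_2^{11}+2\le4\Pi_1^{11}+2\le4H_1^{11}+6 .$$
Thus $H_1^{11}\le3$ and $\Pi_1^{11}\le4$. Using (4.1) again, $H_1^{22}\le H_2^{11}\le17$, so $\Pi_1^{22}\le18$. Therefore
$$\|H_m\|\le22\cdot4^{m-1}+1\qquad(1\le m\le J+2).$$
By (4.2) and induction on $j$, we get $|\partial_x^jq(t,0)|\le D_j$ for $j\le J$, with $D_j$ depending only on $j$. ∎

## 6. Proof of Theorem 1

We first remove the assumption involving $B$.

**Proposition 9.** *There is an absolute constant $c_0>0$ with the following property. Let $\Theta>0$, and let $K:\mathbb R\to[1,\infty)$ satisfy $K(x)\le2K(x')$ for $|x-x'|\le1$. Let $q$ be a Schwartz solution of KdV. Suppose that for every $x_0$, every $E\ge K(x_0)^2$ and all $|x-x_0|\le\Theta E$,*
$$|q_0(x)|\le E/4,\qquad|q_0^{(j)}(x)|\le A_jE^{1+j/2}(\Theta E^{3/2})^{-\sigma j}\quad(j\ge1). \tag{6.1}$$
*Let $J\ge2$. If $\Theta\inf K^3$ is sufficiently large in terms of $J,\sigma,A$, then*
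$$|\partial_x^jq(t,x)|\le D_jK(x)^{j+2}\qquad(|t|\le c_0\Theta,\ x\in\mathbb R,\ j\le J). \tag{6.2}$$

*Proof.* Put $B=32\max(D_0,D_1,D_2)$ and $c_0=c(B)$. The function
$$\mathcal N(t)=\max_{j\le2}\,\sup_x\frac{|\partial_x^jq(t,x)|}{D_jK(x)^{j+2}}$$
is continuous. By (6.1), $\mathcal N(0)\le1$ when $\Theta\inf K^3$ is large.

Suppose that $|t|\le c_0\Theta$ and that $\mathcal N\le2$ between $0$ and $t$. Fix $x_0$ and write $\kappa=K(x_0)$. The rescaled solution
$$\tilde q(s,x)=\kappa^{-2}q(\kappa^{-3}s,\ x_0+x/\kappa)$$
has data satisfying $\mathrm H(\tau)$ with $\tau=\Theta\kappa^3$. Its $x$-derivatives of order at most $2$ are bounded by $B$ for $|x|\le1$ and $s$ between $0$ and $\kappa^3t$. Proposition 8 gives (6.2) at $(t,x_0)$.

As $x_0$ was arbitrary, $\mathcal N(t)\le1$. By continuity, $\mathcal N\le1$ for all $|t|\le c_0\Theta$, and (6.2) follows on this whole interval. ∎

### KdV, part (a)

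We may assume $\delta\ge0$. Let $q^R$, $R\ge1$, be the Schwartz solution with data $\chi(x/R)q_0$. These data are bounded in modulus by $|q_0|$. They satisfy the estimates defining the class of $q_0$ uniformly in $R$. So the verifications of (6.1) below apply uniformly to them.

Fix $\ell'>\ell$, and choose $C'$ with $|q_0|\le\ell'|x|+C'$. Put
$$\Theta=\frac1{8\ell'},\qquad K(x)^2=8\ell'|x|+K_0^2,\qquad K_0^2\ge\max(1,8\ell',8C').$$
If $E\ge K(x_0)^2$ and $|x-x_0|\le\Theta E$, then
$$|q_0(x)|\le(\ell'|x_0|+C')+\ell'\Theta E\le E/4,\qquad\langle x\rangle\le(1+2\Theta)E .$$
Hence $|q_0^{(j)}(x)|\le C_jE^{1+j\delta}$. So (6.1) holds with $\sigma=(1-2\delta)/3$ and with $A$ independent of $K_0$.

For each $j$ we may therefore choose $K_0=K_0(j,\ell')$ so large that Proposition 9 gives
$$|\partial_x^jq^R(t,x)|\le D_j\big(8\ell'|x|+K_0^2\big)^{1+j/2}\qquad\Big(|t|\le\frac{c_0}{8\ell'}\Big).$$
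The time interval does not depend on $j$. The equation then bounds all mixed derivatives locally, uniformly in $R$. By Arzelà–Ascoli, a sequence of the $q^R$ with $R\to\infty$ converges to a smooth solution with data $q_0$ and the same bounds.

These solutions are admissible. By Theorem 2, they agree for different $\ell'$. Letting $\ell'\downarrow\ell$ proves (a), with $c_*=c_0/8$. If $\ell=0$, then $\ell'$ can be arbitrarily small, which gives the $o$-estimates.

### KdV, part (b)

Let $q_0\in S^{2\beta}_\delta$ and $\Theta>0$. Take
$$K(x)=K_0\big(\langle x\rangle^\beta+\Theta^{\beta/(1-2\beta)}\big),\qquad K_0\ge1.$$
For $E\ge K(x_0)^2$ put $X=(E/K_0^2)^{1/(2\beta)}$. Then $\langle x_0\rangle\le X$ and $\Theta\le X^{1-2\beta}$. So for $|x-x_0|\le\Theta E$,
$$\langle x\rangle\le\langle x_0\rangle+\Theta E\le2K_0^2X=2K_0^{2-1/\beta}E^{1/(2\beta)}.$$
Since $2-1/\beta<0$, for large $K_0$ this gives
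$$|q_0(x)|\le E/4,\qquad|q_0^{(j)}(x)|\le C_jE^{1+j\delta/(2\beta)},\qquad\Theta E^{3/2}\le E^{(1+\beta)/(2\beta)}.$$
Thus (6.1) holds with $\sigma=(\beta-\delta)/(1+\beta)$ and with $A$ independent of $K_0$ and $\Theta$.

Apply Proposition 9 to $q^R$ with $\Theta=\langle t\rangle/c_0$. For each $j$, the constant $K_0$ can be chosen independently of $t$. Passing to the limit proves (b). The constants depend only on $\beta,\delta$ and the constants in the estimates for $q_0$.

### mKdV, parts (a) and (b)

Let $r_0\in S^\beta_\delta$ with $0\le\delta<\beta\le1/2$. Then $q_0=r_0'+r_0^2$ lies in $S^{2\beta}_\delta$. Since $r_0'=o(|x|)$, the number $\ell$ is the same for $r_0$ and $q_0$. Let $q$ be the KdV solution just constructed.

Following [KPST], let $\psi$ be the joint solution of (2.1) and (2.5) at $\lambda=0$ with $\psi(0,x)=\exp\int_0^xr_0$. The flow of $\dot x=-2q$ exists on the whole time interval, and $\dot\psi=-q_x\psi$ along it. So $\psi>0$. The smooth function $r=\psi_x/\psi$ has data $r_0$ and satisfies
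$$r_x+r^2=q,\qquad r_t=(2qr-q_x)_x=(2r^3-r_{xx})_x .$$
Hence it is an admissible solution of mKdV.

To bound $r$, note that for $\Lambda\ge1$,
$$r'+r^2\le\Lambda^2\ \text{ on }[x-1,x+1]\quad\Longrightarrow\quad|r(x)|\le2\Lambda. \tag{6.3}$$
Indeed, if $r(x)<-2\Lambda$, then $r'\le-\frac34r^2$ to the right of $x$, and $r$ blows up within distance $2/3$. If $r(x)>2\Lambda$, the same happens to the left.

The asserted bounds on $r$ follow from (6.3) and those on $q$. The bounds on its derivatives follow by induction from $\partial_x^{j+1}r=\partial_x^j(q-r^2)$.

### Part (c)

The translates of $u_0$ are bounded in $S^{d\beta}_0$ for every $\beta>0$. Apply (b) to each translate at $x=0$, with $\beta$ so small that $(d+j)\beta/(1-2\beta)\le\varepsilon$. By uniqueness, the flow commutes with translations. This gives the uniform bound. ∎

## 7. Proof of Theorem 3

### Part (a)

Let $\psi\ne0$ be a real joint solution of (2.1) and (2.5) with $\lambda=k^2$ and $k$ large. At $x=0$ write $k\psi=\varrho\sin\vartheta$ and $\psi_x=\varrho\cos\vartheta$. Equation (2.6) gives $\dot\vartheta=4k^3+O(k)$. So $t\mapsto\psi(t,0)$ has at least $4k^3t_1/\pi-O(k)$ zeros in $(0,t_1]$.

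By (2.5), zeros of $\psi$ move along the flow of $\dot x=-(4k^2+2q)$, which exists on $[0,t_1]$. For large $k$, trajectories cross $x=0$ only from right to left, and so at most once. The zeros just counted therefore come from distinct zeros of $\psi(0,\cdot)$ in $(0,\infty)$.

Let $0<\ell'<\ell_+$. Then $q(0,x)\ge\ell'x-C$ for $x\ge0$. The Airy function has $(\frac2{3\pi}+o(1))s^{3/2}$ zeros in $(-s,\infty)$. By Sturm comparison, $\psi(0,\cdot)$ has at most $(\frac2{3\pi\ell'}+o(1))k^3$ zeros in $(0,\infty)$.

Letting $k\to\infty$ gives $t_1\le1/(6\ell')$. Now let $\ell'\uparrow\ell_+$. For mKdV, apply this result to $r_x+r^2$ and use $r_0'=o(|x|)$. ∎

### Part (b)

Write the equation as $u_t+u_{xxx}=\mathcal F(u)_x$, with $\mathcal F(u)=2u^3$ or $3u^2$. Fix $\gamma>\max(21,2p+1)$. Choose a real Schwartz function $\phi\ne0$ with compactly supported Fourier transform, and a real $\zeta\in C_c^\infty$ with $\int\zeta\phi=4$.

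For large $\xi$, let $w_\xi$ solve $w_t+w_{xxx}=0$ with $w_\xi(1,x)=\xi^{-\gamma}\phi(x)\cos\xi x$. Then $\|w_\xi(t)\|_{H^j}=O(\xi^{j-\gamma})$. Put $s=1-t\in[0,1]$. Integration by parts in the Fourier integral gives, for all $j,N$,
$$|\partial_x^jw_\xi(t,x)|\le C_{j,N}\,\xi^{j-\gamma}\Big(1+\frac{|x-3s\xi^2|}{1+s\xi}\Big)^{-N}. \tag{7.1}$$
At $t=0$, treating the region $|x-3\xi^2|\le\xi^2$ and its complement separately, we get
$$|\partial_x^jw_\xi(0,x)|\le C_j\,\xi^{-1}\langle x\rangle^{(1-\gamma+j)/2}. \tag{7.2}$$

Fix a Schwartz solution $u$, and let $\tilde u$ be the solution with data $u(0)+w_\xi(0)$. The function $u+w_\xi$ solves the equation up to the error $(\mathcal F(u)-\mathcal F(u+w_\xi))_x$. By (7.1) and the decay of $u$, the part of this error that is linear in $w_\xi$ has $L^1_tL^2_x$ norm at most
$$C\xi^{1-\gamma}\int_0^1\Big(1+\frac{s\xi^2}{1+s\xi}\Big)^{-2}ds\le C\xi^{-1-\gamma}.$$
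The remaining terms are $O(\xi^{1-2\gamma})$.

Both $\tilde u$ and $u+w_\xi$ are bounded in $H^{20}$, uniformly in $\xi$. The $L^2$ energy estimate for their difference therefore gives
$$\|\tilde u(1)-u(1)-w_\xi(1)\|_2=O(\xi^{-1-\gamma}).$$
Put $\Lambda_\xi(f)=\int f\zeta\cos\xi x\,dx$. It follows that, as $\xi\to\infty$,
$$\Lambda_\xi(\tilde u(1))=(2+o(1))\xi^{-\gamma},\qquad\|\tilde u(1)-u(1)\|_2\to0 .$$

Start from $u^0=0$ and repeat this construction, taking each frequency $\xi_n\ge2^n$ sufficiently large. We obtain Schwartz solutions $u^n$ with data $\sum_{l\le n}w_{\xi_l}(0)$ such that
$$\Lambda_{\xi_l}(u^n(1))>\xi_l^{-\gamma}\qquad\text{for all }l\le n.$$

The data converge in $H^{20}$ to a function $u_0$, and $u_0\in S^{-p}_{1/2}$ by (7.2). The corresponding $H^{20}$ solution $u$ is admissible. By continuous dependence, $\Lambda_{\xi_l}(u(1))\ge\xi_l^{-\gamma}$ for every $l$. So the Fourier transform of the compactly supported function $\zeta u(1)$ does not decay rapidly, and $u(1)$ is not smooth. By Theorem 2, there is no other admissible solution. ∎
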